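\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsthm,amsmath,booktabs}
\usepackage[round]{natbib}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\DA}{\texttt{DA}}

\title{A Short Proof that Accomplice Manipulation is Inconspicuous}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Under the men-proposing deferred acceptance algorithm, a man can sometimes secure a better partner for a woman by reordering his own list. Hosseini, Umar, and Vaish proved that such an \emph{accomplice} never needs to do more than promote a single woman, whether or not he is willing to accept a worse partner himself. We give a one-page proof of their theorem from the definition of the algorithm. Consider the $n$ runs in which the accomplice lists just one woman. We show that under any complete list, every woman receives the best of her partners in the runs that correspond to the accomplice's proposals. The beneficiary's gain thus comes from one run, and that run names the woman to promote. The same argument covers no-regret and with-regret manipulations, optimal or not.
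\end{abstract}

\section{Introduction}

The deferred acceptance (\DA{}) algorithm of \citet{GS62} finds a stable matching by letting men propose to women. No man can improve his own partner by lying to it \citep{DF81,R82}. His lie can, however, change the partners of others, and so a woman may profit from recruiting a man as her \emph{accomplice} \citep{BH19}.

The accomplice has $n!$ lists to choose from. The main theorem of \citet{HUV21} says that he only needs the \emph{inconspicuous} ones, which differ from his true list by the promotion of one woman. This holds when he insists on keeping his partner (\emph{no-regret} manipulation) and also when he does not (\emph{with-regret} manipulation). Their proof goes through fourteen lemmas, and two more extend it to manipulations that are not optimal.

Our proof compares each list with the runs of \DA{} in which the accomplice lists one woman and nobody else. We call these \emph{solo runs}. An example shows how they are used.

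\begin{example}[\textbf{Reading an outcome from the solo runs}]\label{eg:solo}
Let $m_1$ be the accomplice in the profile below. The truthful outcome is underlined.
\[
\begin{array}{lcccc@{\qquad\qquad}lcccc}
m_1: & \underline{w_1} & w_2 & w_3 & w_4 & w_1: & m_4 & \underline{m_1} & m_2 & m_3\\
m_2: & \underline{w_2} & w_3 & w_1 & w_4 & w_2: & m_3 & m_1 & \underline{m_2} & m_4\\
m_3: & \underline{w_3} & w_2 & w_1 & w_4 & w_3: & m_2 & \underline{m_3} & m_1 & m_4\\
m_4: & \underline{w_4} & w_1 & w_2 & w_3 & w_4: & m_1 & \underline{m_4} & m_2 & m_3
\end{array}
\]
The four solo runs give the women the following partners, where $\emptyset$ means single.
\[
\begin{array}{c|cccc}
m_1 \text{ lists only} & w_1 & w_2 & w_3 & w_4\\ \hline
w_1 & m_1 & m_2 & m_3 & m_4\\
w_2 & \emptyset & m_3 & m_2 & m_4\\
w_3 & \emptyset & m_2 & m_3 & m_4\\
w_4 & m_4 & m_2 & m_3 & m_1
\end{array}
\]
If $m_1$ reports $(w_3,w_2,w_4,w_1)$, he proposes to $w_3$, $w_2$, and $w_4$, and the women $w_1,\dots,w_4$ end with $m_4,m_3,m_2,m_1$. Each of them gets her favorite entry in those three rows. In particular, $w_3$ owes her gain to the row of $w_2$, and the inconspicuous list $(w_2,w_1,w_3,w_4)$ also matches her with $m_2$.
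\end{example}

\paragraph{Our contributions.}
\begin{itemize}
\item \textbf{Decomposition}: The pattern in Example~\ref{eg:solo} holds for every profile and every list (Lemma~\ref{lem:solo}). The proof checks that the women's favorite entries form a stable matching.

\item \textbf{Inconspicuousness}: The theorem of \citet{HUV21} follows in a few lines, in its strongest form. Any beneficial manipulation can be replaced by one promotion that gives the beneficiary the same partner and costs the accomplice no more (Theorem~\ref{thm:main}). Their running-time and stability corollaries follow as well.
\end{itemize}
The proof consists of Lemma~\ref{lem:GS}, Lemma~\ref{lem:solo}, and Theorem~\ref{thm:main}, and it invokes no outside result.

\section{Related Work}

\citet{TST01} gave an efficient algorithm for a woman who reorders her own list, and \citet{VG17} showed that one promotion suffices for her. Misreports by men were studied by \citet{H06}.

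The accomplice model is due to \citet{BH19}, and the theorem proved here is due to \citet{HUV21}. Their proof writes a misreport as a combination of pushing women up and down the true list. It then shows that every proposal made after pushing up a set of women is also made after pushing up one member of the set. That statement is the closest precursor of Lemma~\ref{lem:solo}. They prove it first without regret, and then with regret by a longer analysis of the order of proposals, drawing on strategyproofness, the lattice theorem, and two results of \citet{H06}. A solo run does not involve the accomplice's true list, and this is why we need neither the push operations nor a separate argument for regret.

The theorem has since been built upon for manipulation by a pair and on behalf of all women \citep{HUV22}, and for manipulation games \citep{HLP25}. We are not aware of a shorter proof in the literature.

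Our techniques have classical sources. Lemma~\ref{lem:GS} is the first-rejection argument of \citet{GS62}, in the women-pessimal form of \citet{MW71}. Its first application is an instance of the fact that women gain when men lengthen their lists \citep{GS85}. Letting each woman choose her best partner among several matchings is the idea behind Conway's lattice theorem \citep[see][]{K97}. We adapt that argument to matchings that come from different profiles and may leave agents single.

Finally, one-entry lists are a known way to determine which partners a proposer can obtain \emph{for himself} \citep{HM05,GHT22,P26}. We use them to determine the partners of all the women. \citet{GT22} study how many bits it takes to describe the effect of one agent's report on the matching.

\section{Preliminaries}

\subsection{Stable Matching Problem}

\paragraph{Problem setup.}
There are a set $M$ of $n$ men and a set $W$ of $n$ women. Each agent $i$ has a strict ranking $\succ_i$ of the entire other side, and $\succeq_i$ allows equality. A \emph{perfect matching} $\lambda$ is a bijection between $M$ and $W$, written in both directions. A man $a$ and a woman $v$ \emph{block} $\lambda$ if $v\succ_a\lambda(a)$ and $a\succ_v\lambda(v)$, and $\lambda$ is \emph{stable} if no pair blocks it. A single woman has partner $\emptyset$, which she ranks below every man. We write $\lambda\succeq_W\lambda'$ if $\lambda(v)\succeq_v\lambda'(v)$ for all $v\in W$.

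\paragraph{Deferred acceptance algorithm.}
In each round, every man who is not being held proposes to the next woman on his list, if one remains. Every woman then holds the best man who has proposed to her so far and rejects the others. When the proposals stop, each woman is matched with the man she holds. For the analysis we allow a man's list to be incomplete. Three facts are immediate.
\begin{itemize}
\item[(F1)] A woman ends with the best man who proposed to her. So if she rejects a man, she ends with someone she prefers to him.
\item[(F2)] Before a man proposes to a woman, he is rejected by everyone above her on his list.
\item[(F3)] A man with a complete list ends matched. Otherwise all $n$ women reject him, and they end with $n$ distinct men other than him.
\end{itemize}
Thus, when all lists are complete, the outcome is a perfect matching by (F3), and it is stable for those lists by (F1) and (F2).

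\paragraph{Accomplice manipulation.}
Fix an accomplice $m$ and a beneficiary $w$. Everyone other than $m$ reports truthfully. For a complete list $L$, let $\mu_L$ be the \DA{} outcome when $m$ reports $L$, and let $\mu$ be the outcome when he reports his true list. The list $L$ is a \emph{beneficial manipulation} if $\mu_L(w)\succ_w\mu(w)$. It is \emph{inconspicuous} if it arises from the true list by moving one woman up.

\paragraph{No-regret and with-regret manipulation.}
The \emph{no-regret} model permits only lists with $\mu_L(m)=\mu(m)$. The \emph{with-regret} model permits all complete lists. In either model, a beneficial manipulation is \emph{optimal} if no permitted list gives $w$ a better partner.

\subsection{Structural Observations}

We need one way to bound the women's partners from above. The following lemma says that \DA{} is women-pessimal, in a form that allows incomplete lists.

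\begin{lemma}\label{lem:GS}
Consider a run of \DA{} with outcome $\nu$, and a perfect matching $\lambda$. Suppose that whenever a man $a$ lists a woman $v$ with $a\succ_v\lambda(v)$, he lists $\lambda(a)$ above $v$. Then $\lambda\succeq_W\nu$.
\end{lemma}

\begin{proof}
Call a proposal from $a$ to $v$ \emph{high} if $a\succ_v\lambda(v)$. By (F1), it suffices to show that no proposal is high. Otherwise, take an earliest high proposal, from $a$ to $v$. The woman $u=\lambda(a)$ is above $v$ on the list of $a$, so by (F2) she rejected him in an earlier round. By then she had a proposal from a man she prefers to $a=\lambda(u)$. That is an earlier high proposal, a contradiction.
\end{proof}

For a man with a complete list, the hypothesis says exactly that he belongs to no pair blocking $\lambda$.

\section{Theoretical Results}

\subsection{Decomposition into Solo Runs}

For a woman $x$, the \emph{solo run for $x$} is the run of \DA{} in which the list of $m$ consists of $x$ alone. Let $\nu_x$ be its outcome. Call $x$ \emph{available} if she never rejects $m$ in this run, that is, if $\nu_x(x)=m$. Neither $\nu_x$ nor availability depends on the preferences of $m$.

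For a complete list $L$, let $X(L)$ be the set of women to whom $m$ proposes when he reports $L$. This is the initial segment of $L$ that ends with $\mu_L(m)$.

\begin{lemma}[\textbf{Decomposition}]\label{lem:solo}
For every complete list $L$, the partner $\mu_L(m)$ is the first available woman on $L$. Moreover, for every woman $v$,
\begin{equation}\label{eq:max}
\mu_L(v)=\max_{x\in X(L)}\nu_x(v),
\end{equation}
where the maximum is taken with respect to $\succ_v$.
\end{lemma}

\begin{proof}
\emph{Step 1: $\mu_L\succeq_W\nu_x$ for every $x\in X(L)$.}
Apply Lemma~\ref{lem:GS} to the solo run for $x$ and the matching $\mu_L$. Its hypothesis holds for the men other than $m$, because $\mu_L$ is stable for the reported lists. It is vacuous for $m$, because he lists only $x$, and $\mu_L(x)\succeq_x m$ by (F1).

For $x=\mu_L(m)$, this gives $m\succeq_x\nu_x(x)$, so $x$ is available by (F1). Hence $L$ has a first available woman $y$, and the initial segment $Y$ of $L$ ending with $y$ lies in $X(L)$. Define
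\[
\lambda(v)=\max_{x\in Y}\nu_x(v)\qquad (v\in W).
\]
Then $\mu_L\succeq_W\lambda$. Also, $\lambda(v)=m$ is possible only for $v=y$, since $y$ is the only available woman in $Y$.

\smallskip
\emph{Step 2: $\lambda$ is a stable perfect matching when $m$ reports $L$.}
In $\nu_y$ the man $m$ is matched, and so are the other men by (F3). Hence $\nu_y$ is perfect, and $\lambda(v)$ is a man for every $v$. We claim that
\begin{equation}\label{eq:star}
\text{if $\lambda(u)=a$ and $a$ lists $v$ above $u$, then $\lambda(v)\succ_v a$.}
\end{equation}
By (F1), it suffices to find $x\in Y$ such that $v$ rejects $a$ in the solo run for $x$. If $a\neq m$, take $x\in Y$ with $\nu_x(u)=a$ and use (F2). If $a=m$, then $u=y$, so $v$ is an unavailable woman in $Y$, and we take $x=v$.

By \eqref{eq:star}, no two women have the same value of $\lambda$, since that man would list one of them above the other. As $|M|=|W|$, the map $\lambda$ is a perfect matching. Now \eqref{eq:star} says that it is stable.

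\smallskip
Lemma~\ref{lem:GS}, applied to the run with list $L$, gives $\lambda\succeq_W\mu_L$. Therefore $\mu_L=\lambda$. In particular $\mu_L(m)=y$, so $X(L)=Y$ and \eqref{eq:max} holds.
\end{proof}

\begin{remark}\label{rem:sp}
Since $m$ always receives the first available woman on his list, $\mu(m)\succeq_m\mu_L(m)$ for every $L$. Thus the strategyproofness of \DA{} for an individual man \citep{DF81,R82} is a by-product of the lemma.
\end{remark}

\subsection{No-Regret and With-Regret Accomplice Manipulation}

We can now treat the two models together.

\begin{theorem}[\citealp{HUV21}]\label{thm:main}
For every beneficial manipulation $L$, there is an inconspicuous list $L^*$ with
\[
\mu_{L^*}(w)=\mu_L(w)\qquad\text{and}\qquad \mu_{L^*}(m)\in\{\mu(m),\,\mu_L(m)\}.
\]
In particular, in both the no-regret and the with-regret model, every beneficial manipulation, and hence every optimal one, is inconspicuous without loss of generality.
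\end{theorem}

\begin{proof}
Let $T$ be the set of women to whom $m$ proposes when he is truthful. By \eqref{eq:max} for $L$, there is $x\in X(L)$ with $\nu_x(w)=\mu_L(w)$. By \eqref{eq:max} for the true list,
\begin{equation}\label{eq:beats}
\nu_x(w)=\mu_L(w)\succ_w\mu(w)\succeq_w\nu_z(w)\qquad\text{for all } z\in T.
\end{equation}
Hence $x\notin T$. Obtain $L^*$ from the true list by moving $x$ to the top. By Lemma~\ref{lem:solo}, $m$ proposes down $L^*$ as far as its first available woman.
\begin{itemize}
\item If $x$ is unavailable, that woman is still $\mu(m)$, and $X(L^*)=T\cup\{x\}$.
\item If $x$ is available, that woman is $x$, and $X(L^*)=\{x\}$. Here $x=\mu_L(m)$, because $X(L)$ contains no other available woman.
\end{itemize}
In both cases $\mu_{L^*}(m)\in\{\mu(m),\mu_L(m)\}$, and \eqref{eq:max} and \eqref{eq:beats} give $\mu_{L^*}(w)=\nu_x(w)=\mu_L(w)$.

If $L$ is no-regret, then $\mu_L(m)=\mu(m)$, so $L^*$ is no-regret too. Thus $L^*$ is permitted in whichever model permits $L$, and it is optimal there if $L$ is.
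\end{proof}

By Remark~\ref{rem:sp}, the accomplice likes his partner under $L^*$ at least as much as his partner under $L$. We also recover the algorithmic and stability consequences obtained by \citet{HUV21}. Their short proofs are in the appendix.

\begin{corollary}\label{cor:time}
In either model, $O(n^3)$ time suffices to find an optimal manipulation or to decide that no beneficial one exists.
\end{corollary}

\begin{corollary}\label{cor:stable}
If a beneficial manipulation $L$ is inconspicuous and no-regret, then $\mu_L$ is stable for the true preferences.
\end{corollary}

\section{Concluding Remarks}

The $n$ solo runs determine everything that one man can do to the outcome. His list selects some of these runs, and each woman takes her best partner among them. One promotion suffices because a single beneficiary needs only one run. Different women may need different runs, which explains why one promotion need not suffice for a group of beneficiaries \citep{HUV22}. It would be interesting to know whether there is a similar decomposition for several accomplices.

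\appendix
\section{Omitted Material from Section 4}

\subsection{Proof of Corollary~\ref{cor:time}}

\begin{proof}
For each woman $x$, run \DA{} with $x$ moved to the top of the true list of $m$. These $n$ lists include the true list itself. In the no-regret model, discard those that change the partner of $m$. Among the remaining lists, choose the best one for $w$. By the proof of Theorem~\ref{thm:main}, it is optimal whenever a beneficial manipulation exists. Each run makes at most $n^2$ proposals and takes $O(n^2)$ time.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:stable}}

\begin{proof}
The promoted woman is not $\mu(m)$. Otherwise $m$ would propose under $L$ to a subset of the women he proposes to when truthful, and \eqref{eq:max} would give $\mu(w)\succeq_w\mu_L(w)$. Hence every woman whom $m$ truly prefers to $\mu(m)=\mu_L(m)$ is still above $\mu_L(m)$ on $L$. All other lists are truthful, so a pair that blocks $\mu_L$ for the true preferences also blocks it for the reported ones. There is no such pair.
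\end{proof}

\end{document}
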